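# Positive fermionic formulas for all standard modules of affine Lie algebras, and modularity in type $A_{2l}^{(2)}$

Claude

*Autonomous unpublished manuscript*

## 1. Known results and what is new

Takenaka [T] proved fermionic character formulas for the vacuum module $L(k\Lambda_0)$ of $A_{2l}^{(2)}$, its principal subspace and its parafermionic space. Together with [BS, OT], this settled the vacuum conjecture of [HKOTT] for twisted algebras.

To my knowledge, the best results beyond the vacuum are the following.

- Positive formulas are known for *rectangular* weights $k_0\Lambda_0+k_j\Lambda_j$, with $\Lambda_j$ of level one. They hold in untwisted types [FS, G, BKP] and in types $A_{2l-1}^{(2)}$ and $D_{l+1}^{(2)}$ [BK].
- In type $A_l^{(1)}$, arbitrary weights are treated in [AKS], with signs coming from an inverse Kostka matrix.
- Principal subspaces of $A_2^{(1)}$ with general weights are treated in [FFJMM, W3].

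The graded dimension of Takenaka's principal subspace is the Nahm sum of the pair of tadpole diagrams $(T_l,T_k)$. A folklore conjecture, surveyed in [SW], predicts that it is modular. This is known for $l=1$ [BIS, W1]. For $k=1$ it is the Calinescu–Milas–Penn conjecture, proved in 2026 by Chern, Tran and Wakhare [CTW].

We prove two theorems.

**Theorem 1** extends Takenaka's character formulas to **every dominant integral weight of positive level and every affine type**. The character of each principal subspace is an explicit finite sum of fermionic sums, with no minus signs. The standard module and the parafermionic space have corresponding positive formulas.

**Theorem 2** evaluates the $(T_l,T_k)$ sum in closed form and proves its **modularity for all $l$ and $k$**.

The proofs do not use the earlier fermionic formulas. The results concern characters; we do not construct vertex-operator bases for the new weights.

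## 2. Statements

### Notation

Let $\mathfrak g$ be an affine Kac–Moody algebra with simple roots $\alpha_0,\dots,\alpha_l$ and null root $\delta$. We use the numbering and normalized form of [K, Ch. 6], and put $\gamma^\vee=2\gamma/(\gamma,\gamma)$.

Let $V=\bigoplus_{a\ge1}\mathbb R\alpha_a$. A bar denotes orthogonal projection to $V$, and $\bar Q$ is the projection of the root lattice. Define $d_a,h_a$ for $1\le a\le l$ as follows.

| type | $d_a$ | $h_a$ |
|---|---|---|
| untwisted | $1$ | $2/(\alpha_a,\alpha_a)$ |
| $A_{2l}^{(2)}$ | $1$ | $1$ |
| other twisted | $(\alpha_a,\alpha_a)/2$ | $1$ |

Put $\beta_a=d_a\alpha_a^\vee$ and $M=\bigoplus\mathbb Z\beta_a$. Then
$$(\alpha_a^\vee,M)\subset h_a\mathbb Z,\qquad(\alpha_a^\vee,\bar Q)\subset\mathbb Z.\tag{1}$$

The Weyl group $\mathcal W=\mathcal W_0\ltimes M$ acts affinely on $V$. Write $t_\beta$ for translation by $\beta$, and $\bar w$ for the linear part of $w$. A real root $\gamma=\bar\gamma+n\delta$ is regarded as the affine function $\gamma(p)=(\bar\gamma,p)+n$.

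The walls $\gamma=0$ are exactly the hyperplanes $(\sigma,p)\in\mathbb Z$, where $\sigma$ runs over the reduced root system $\Sigma$ with simple roots $\sigma_a=\alpha_a/d_a$. Note that $\sigma_a^\vee=\beta_a$.

Let $C$ be the open fundamental alcove. Lusztig's generic length is
$$\operatorname{ht}(w)=\sum_{\sigma\in\Sigma^+}\lfloor(\sigma,wp)\rfloor\qquad(p\in C).$$
It satisfies
$$\operatorname{ht}(t_\beta w)=\operatorname{ht}(w)+2\sum_a n_a\qquad\text{for }\beta=\sum_a n_a\beta_a.\tag{2}$$

Let $\Lambda$ be dominant integral of level $k\ge1$. Let $\bar{\mathfrak n}$ be the sum of the root spaces $\mathfrak g_\gamma$ with $\bar\gamma\in\mathbb R_{>0}\Sigma^+$. For $x\in\mathcal W$, with extremal vector $v_{x\Lambda}\in L(\Lambda)$, put
$$W_x(\Lambda)=U(\bar{\mathfrak n})v_{x\Lambda}.$$
The usual principal subspace is $W(\Lambda)=W_1(\Lambda)$.

In characters, the weight $\Lambda-\bar\Lambda+\mu-n\delta$, with $\mu\in V$, is recorded as $z^\mu q^n$. Translations act by
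$$t_\beta z^\mu=z^{\mu+k\beta}q^{(\mu,\beta)+k|\beta|^2/2}.$$

### Skeleta

Put $o=\bar\Lambda/k$, a point of the closure of $C$. Choose $\xi\in C$ and set $\zeta=\xi-o$. For positive real roots with $\gamma(o)>0$, define
$$\kappa(\gamma)=\frac{(\bar\gamma,\zeta)}{\gamma(o)}=\frac{\gamma(\xi)}{\gamma(o)}-1.$$
We take $\xi$ generic, so that $\kappa$ is injective and $\zeta$ is orthogonal to no element of $\Sigma$.

A *timed sequence* is a possibly empty list $\Gamma=((\tau_1,\gamma_1),\dots,(\tau_r,\gamma_r))$ such that:

- each $\gamma_i$ is a positive real root with $\gamma_i(o)>0$;
- $0\le\tau_i<k$ and $\tau_i\gamma_i^\vee(o)\in\mathbb Z$;
- the pairs $(\tau_i,\kappa(\gamma_i))$ increase strictly in lexicographic order.

Starting from $x_0=x$, put $x_i=x_{i-1}s_{\gamma_i}$ and $p_i=x_io$. Let $p_\Gamma$ be the step function equal to $p_i$ on $(\tau_i,\tau_{i+1})$, where $\tau_0=0$ and $\tau_{r+1}=k$. For any step function $p$, put
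$$\operatorname{wt}(p)=z^{\int_0^kp}\;q^{\frac12\int_0^k(|p|^2-|o|^2)}.$$

Call $\Gamma$ a *skeleton from $x$* if $\operatorname{ht}(x_i)=\operatorname{ht}(x_{i-1})+1$ for all $i$.

The set $S(x)$ of skeleta is **finite**. Indeed, by (2), only finitely many $\gamma$ satisfy $\operatorname{ht}(ws_\gamma)=\operatorname{ht}(w)+1$ for some $w$. Each has finitely many allowed times, and no pair $(\tau,\gamma)$ can repeat.

Write $x[\tau]=x_i$, where $i$ is the number of steps whose pair $(\tau_{i'},\kappa(\gamma_{i'}))$ is lexicographically less than $(\tau,0)$. For $1\le a\le l$ and $1\le j\le h_ak$, set
$$\tau_{aj}=k-\frac j{h_a},\qquad b_{aj}=\int_{\tau_{aj}}^k(\alpha_a^\vee,p_\Gamma),\qquad
e_{aj}(\Gamma)=\begin{cases}\lceil b_{aj}\rceil&\text{if }(\alpha_a,\overline{x[\tau_{aj}]}\,\zeta)<0,\\ \lfloor b_{aj}\rfloor+1&\text{otherwise.}\end{cases}$$

Finally, for an array $n=(n_{aj})$ of nonnegative integers, put
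$$F_e(n)=\frac{q^{\frac12\sum(\beta_a,\beta_{a'})\min(j/h_a,\,j'/h_{a'})\,n_{aj}n_{a'j'}+\sum d_ae_{aj}n_{aj}}\;z^{\sum n_{aj}\,j\beta_a/h_a}}{\prod_{a,j}(q^{d_a};q^{d_a})_{n_{aj}}}.$$

**Theorem 1.** Let $\mathfrak g$ be any affine Kac–Moody algebra and $\Lambda$ any dominant integral weight of level $k\ge1$.

**(a)** For every $x\in\mathcal W$,
$$\operatorname{ch}W_x(\Lambda)=\sum_{\Gamma\in S(x)}\operatorname{wt}(p_\Gamma)\sum_nF_{e(\Gamma)}(n).$$

**(b)** Let $u\in\mathcal W_0$ make $u\zeta$ antidominant. Let $S^\circ\subset S(u)$ consist of the skeleta with no step having $\tau=0$ and $\kappa<0$. Then
$$\operatorname{ch}L(\Lambda)=\frac{\sum_{\beta\in M}t_\beta\,\mathcal P}{\prod_a(q^{d_a};q^{d_a})_\infty},\qquad
\mathcal P=\sum_{\Gamma\in S^\circ}\operatorname{wt}(p_\Gamma)\sum_{\substack{n\\ n_{a,h_ak}=0\ \forall a}}F_{e(\Gamma)}(n).$$

**(c)** If $(\sigma,o)\in\mathbb Z$ for all $\sigma\in\Sigma$, then $S(u)$ contains only the empty skeleton.

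The numerator in (b) is the character of the Heisenberg vacuum space. Translations preserve the quantity $n-|\mu|^2/2k$ attached to $z^\mu q^n$. So the parafermionic character of a class modulo $kM$ is obtained by keeping the terms of $\mathcal P$ with $\mu$ in that class and replacing $z^\mu$ by $q^{-|\mu|^2/2k}$.

### Type $A_{2l}^{(2)}$

Here $V=\mathbb R^l$ and $C=\{\frac12>y_1>\dots>y_l>0\}$. We have $\beta_a=\epsilon_a-\epsilon_{a+1}$ for $a<l$, and $\beta_l=\epsilon_l$.

- For $\Lambda=k\Lambda_0$, part (c) leaves one sum, with $e=0$. These are Takenaka's formulas; his $q^{1/2}$ is our $q$.
- For $\Lambda=m\Lambda_l$, we have $k=2m$, $o=(\frac12,\dots,\frac12)$ and $u\Lambda=\Lambda$. There is again one sum, with $e_{aj}=\delta_{al}\lceil j/2\rceil$.
- For $l=2$ and $\Lambda=\Lambda_1$, take $\zeta=(-s,s')$ with $s>s'>0$. Then $u\Lambda=\Lambda$. The only nonempty skeleton from $u$ moves $o=(\frac12,0)$ to $(1,-\frac12)$ at time $0$. Listing $e$ as $(e_{11},e_{12};e_{21},e_{22})$, we get
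$$\operatorname{ch}W(\Lambda_1)=z_1\sum_nF_{(1,1;0,0)}(n)+qz_1^2z_2^{-1}\sum_nF_{(2,3;0,-1)}(n).$$

Let $T_{l,k}(q)=\operatorname{ch}W(k\Lambda_0)|_{z=1}$. This is the $(T_l,T_k)$ Nahm sum.

For $m\ge0$, put $n=\lceil m/2\rceil$ and $\rho_m=(\frac m2,\frac m2-1,\dots)\in\mathbb R^n$. Let $\Pi_m(v)=\prod_{i<j}(v_i^2-v_j^2)$, multiplied by $\prod_iv_i$ when $m$ is even. Define
$$\Theta_{m,K}=\sum_{r\in\mathbb Z^n}(-1)^{m\sum r_i}\,\frac{\Pi_m(\rho_m+Kr)}{\Pi_m(\rho_m)}\,q^{K|r|^2/2+\rho_m\cdot r},\qquad\Theta_{0,K}=1.$$

**Theorem 2.** For all $l,k\ge1$,
$$T_{l,k}(q)=\frac{(-q^{1/2};q)_\infty^{\,l}}{(q;q)_\infty^{\,l^2}}\;\Theta_{l,\,k+l+1}\,\Theta_{l-1,\,k+l+1}.$$
Consequently $q^{-c/24}T_{l,k}$ is a modular function for a congruence subgroup, where $c=\dfrac{kl(2l+1)}{2(k+l+1)}$.

This is the value of $c$ predicted by the conjecture.

## 3. Demazure characters

For $\nu\in M$, put $B=\nu+C$. Let $\ell_B(w)=\ell(t_{-\nu}w)$, the number of walls separating $wC$ from $B$. A *$B$-chain* is a timed sequence from $x$ with $\ell_B(x_i)=\ell_B(x_{i-1})-1$ for all $i$.

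Let $\mathfrak n_\pm$ be the standard positive and negative subalgebras of $\mathfrak g$. Put $D_B=U(t_\nu\mathfrak n_+)v_{x\Lambda}$, a translated Demazure module.

The following is a version of the alcove model of [LP, LeS]. We include a proof because we need our particular ordering.

**Proposition 3.** $\operatorname{ch}D_B=\sum_\Gamma\operatorname{wt}(p_\Gamma)$, summed over all $B$-chains.

*Proof.* The monomial $\operatorname{wt}(p_\Gamma)$ records the weight $k^{-1}\sum_i(\tau_{i+1}-\tau_i)x_i\Lambda$. After applying $t_{-\nu}$, we may therefore assume $B=C$.

Label a Bruhat cover $w>ws_\gamma$ by the positive root $\gamma$. Call $\gamma$ *$\tau$-integral* if $\tau\gamma^\vee(o)\in\mathbb Z$. A *$\tau$-link* between two cosets of the stabilizer $\mathcal W_\Lambda$ is a descending saturated chain of minimal coset representatives with $\tau$-integral labels.

Littelmann's Demazure formula [Li, §5] says that $\operatorname{ch}D_C$ counts the data
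$$x\mathcal W_\Lambda\ge\mu_1>\dots>\mu_s,\qquad0=t_0<t_1<\dots<t_s=k,$$
such that a $t_i$-link from $\mu_i$ to $\mu_{i+1}$ exists for each $i<s$. The weight of such a datum is $k^{-1}\sum(t_i-t_{i-1})\mu_i\Lambda$. The condition $x\mathcal W_\Lambda\ge\mu_1$ says that a $0$-link exists. So it suffices to prove the following claim and apply it at successive times.

*Claim.* Fix $\tau$, $w$ and a coset $\mu$. Consider descending saturated chains from $w$ into $\mu$ whose labels are $\tau$-integral, satisfy $\gamma(o)>0$, and have increasing $\kappa$. There is exactly one if a $\tau$-link from $w\mathcal W_\Lambda$ to $\mu$ exists, and none otherwise.

Order the positive roots by increasing $-\gamma(o)/\gamma(\xi)$. This agrees with the order by $\kappa$ and puts the roots with $\gamma(o)=0$ last. Break ties among the latter by a generic linear functional of $\gamma/\gamma(\xi)$. The result is a reflection order.

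By Dyer [D2], every Bruhat interval has exactly one maximal chain with increasing labels, read from the top. Bruhat intervals are also shellable, so any two maximal chains are connected by moves changing one element at a time.

Such a move preserves $\tau$-integrality of the labels. To see this, let $\gamma,\gamma'$ label one chain of an interval of length two. The Bruhat graph on a coset of $\langle s_\gamma,s_{\gamma'}\rangle$ is the Bruhat graph of that dihedral group [D1]. The endpoints differ there in length by exactly two, since otherwise a longer chain would join them. So the other chain of the interval lies in the same coset. Its labels are $\tau$-integral, because the $\tau$-integral roots are closed under their own reflections. Thus, in any interval, either all maximal chains are $\tau$-integral or none is.

Let $y$ be the minimal element of $\mu$. Labels inside a coset satisfy $\gamma(o)=0$, so they are $\tau$-integral and come last in the order. Hence the chains in the Claim correspond bijectively to the increasing $\tau$-integral maximal chains of $[y,w]$. If $y\le w$, some maximal chain first descends to the minimal element of $w\mathcal W_\Lambda$ and then stays among minimal representatives. So the interval is $\tau$-integral exactly when a $\tau$-link exists. ∎

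## 4. Proof of Theorem 1

We send $B$ to infinity in a generic dominant direction. A $B$-chain then splits into a skeleton and a collection of very short excursions, which play the role of quasi-particles.

Choose a strictly dominant $\varpi\in V$ with the following properties.

- **(G1)** The functional $(\,\cdot\,,\varpi)$ is injective on the rational span of $\Sigma$.
- **(G2)** For each $w\in\mathcal W_0$, the numbers $(\sigma,w\zeta)/(\sigma,\varpi)$, for $\sigma\in\Sigma^+$, are distinct.

These conditions exclude only countably many hyperplanes. Take $\nu=N\varpi+O(1)$ in $M$, and let $N\to\infty$.

By the PBW theorem, $D_B=U(t_\nu\mathfrak n_+\cap x\mathfrak n_-)v_{x\Lambda}$. For large $N$ this intersection lies in $\bar{\mathfrak n}$. Conversely, each root space of $\bar{\mathfrak n}$ eventually lies in $t_\nu\mathfrak n_+$. Hence
$$D_B\subset W_x(\Lambda),\qquad\operatorname{ch}D_B\to\operatorname{ch}W_x(\Lambda)\ \text{ coefficientwise}.\tag{3}$$
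Also, on any fixed finite subset of $\mathcal W$, for large $N$,
$$\ell_B(w)=\operatorname{ht}(t_\nu)-\operatorname{ht}(w).\tag{4}$$

Fix $E$, and consider $B$-chains whose step function $p$ satisfies $\int_0^k|p|^2\le E$. All bounds below are uniform in the chain and in $N$, and $N$ is sufficiently large.

Step $i$ reflects the alcove $x_{i-1}C$ in the wall of $g_i=x_i\gamma_i$. This root is positive on $B$ and negative on $x_{i-1}C$. We have $p_i-p_{i-1}=\gamma_i^\vee(o)\bar g_i$. Therefore
$$\tau_i(p_i-p_{i-1})\in\bar Q,\qquad k(p_i-p_{i-1})\in\bar Q,\tag{5}$$
and $p_i$ is strictly closer than $p_{i-1}$ to any given point of $B$.

### Step 1. The endpoint and the number of steps are bounded

Take a large constant $R\ge|p_0|$. Let $j$ be the last index with $|p_j|\le R$, and suppose $j<r$.

On $(\tau_{j+1},k)$ we have $|p-p_j|\le2|p|^2/R$. So the vector
$$\int_{\tau_{j+1}}^k(p-p_j)=\sum_{i>j}(k-\tau_i)(p_i-p_{i-1})\in\bar Q$$
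has norm at most $2E/R$. For large $R$ it is zero. Then $p_j$ is a convex combination of points strictly closer than $p_j$ to a fixed point of $B$, which is impossible.

Thus $|p_r|\le R$, and $r=\ell_B(x)-\ell_B(x_r)\le\ell(x^{-1}x_r)=O(1)$.

### Step 2. Every step is near or far

This dichotomy is that of Lam and Shimozono [LaS].

Number the walls parallel to $g_i=0$ by consecutive integers, so that this wall is $0$ and $B$ is on the positive side. Suppose $B$ lies beyond wall $1$, and $x_{i-1}C$ lies between walls $-m-1$ and $-m$ with $m\ge1$. Then $s_{g_i}$ is the composite of the reflections in walls $-m$, $1-m$ and $1$, in that order. Each of these lowers $\ell_B$, a contradiction.

So, within its parallel class, the wall is adjacent to $x_{i-1}C$ or to $B$. Call the step *near* in the first case and *far* otherwise. The labels and times of near steps lie in fixed finite sets.

Define $v_i\in\mathcal W_0$ starting from $v_0=1$. At a near step, put $v_i=v_{i-1}$. At a far step, put $v_i=s_{\bar g_i}v_{i-1}=v_{i-1}s_{\eta_i}$, where $\eta_i\in\Sigma^+$. Since $r$ is bounded, induction gives
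$$p_i=\nu-v_i\nu+O(1).$$
At a far step it follows that
$$\gamma_i^\vee(o)=c_iN(\eta_i,\varpi)+O(1),\tag{6}$$
with $c_i$ in a fixed finite set of positive rationals.

Step 1 gives $v_r=1$. An *excursion* is a block of steps $i_0,\dots,i_1$, with $i_0<i_1$, such that $v_{i_0-1}=v_{i_1}=1$ and $v_i\ne1$ for $i_0\le i<i_1$. Its first and last steps are far, and every far step belongs to an excursion. During an excursion $|p|$ has order $N$, so
$$\tau_{i_1}-\tau_{i_0}=O(N^{-2}).\tag{7}$$

### Step 3. Every excursion has exactly two steps

Summing (5) over the excursion and using (7) gives
$$\tau_{i_0}(p_{i_1}-p_{i_0-1})\in\bar Q+O(N^{-1}).$$
The vector in parentheses is nonzero, bounded, and lies in $k^{-1}\bar Q$. Hence all times in the excursion are $\tau_*+O(N^{-1})$, for a rational number $\tau_*$ of bounded denominator. Any near step in the excursion occurs exactly at $\tau_*$.

For a far step, $m_i=(\tau_i-\tau_*)\gamma_i^\vee(o)$ is a bounded rational number of bounded denominator. By (6),
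$$N(\tau_i-\tau_*)=\frac{m_i}{c_i(\eta_i,\varpi)}+O(N^{-1}).$$
The main terms lie in a fixed finite set. By (7), they are all equal.

Suppose their common value is nonzero. Then the excursion has no near step, and (G1) forces all the $\eta_i$ to be equal. So $v_{i_0+1}=1$, as required.

Suppose the common value is zero. Then all times equal $\tau_*$, so $\kappa$ increases along the excursion. Far steps have $\kappa=O(N^{-1})$, whereas near steps have $\kappa$ in a finite set of nonzero numbers. The first and last steps are far, so every step is far.

Put $\zeta'=\bar x_{i_0-1}\zeta$. Then
$$\kappa(\gamma_i)=\frac{(\bar g_i,v_{i-1}\zeta')}{g_i(p_{i-1})}=\frac{\theta(\eta_i)}N+O(N^{-2}),\qquad\theta(\eta)=-\frac{(\eta,\zeta')}{(\eta,\varpi)}.\tag{8}$$
Thus $\theta(\eta_i)$ is weakly increasing.

By (G2), $\theta$ totally orders $\Sigma^+$. This is the order in which the line $\zeta'+\theta\varpi$ crosses the reflecting hyperplanes, so it comes from a reduced word for the longest element $w_\circ$ of $\mathcal W_0$. A nonempty product of distinct reflections in this order is never $1$, because multiplying $w_\circ$ by it deletes letters from that word.

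Since $s_{\eta_{i_0}}\cdots s_{\eta_{i_1}}=1$, every root therefore occurs an even number of times. Hence $\eta_{i_0}=\eta_{i_0+1}$, and again $i_1=i_0+1$.

### Step 4. Classification of excursions

An excursion with root $\eta$ must reflect first in $(\eta,\cdot-\nu)=0$ and then in $(\eta,\cdot-\nu)=1$. Its net effect is the translation $t_{\eta^\vee}$.

Both reflections lower $\ell_B$. By (2) and (4), each lowers it by exactly one if and only if $\eta$ is a simple root $\sigma_a$. Call $a$ the *colour* of the excursion. By (2) and (4) again, deleting all excursions from the list of steps leaves a skeleton $\Gamma\in S(x)$.

Put $f_a=2$ if $\mathfrak g=A_{2l}^{(2)}$ and $a=l$, and $f_a=1$ otherwise. The two reflecting roots have linear parts $\alpha_a$ and $-\alpha_a/f_a$, and $\beta_a=h_a\alpha_a/f_a$.

Suppose the excursion starts at $y\in\mathcal W$. Put
$$X=(\alpha_a^\vee,\nu-yo),\qquad X'=X-h_a/f_a.$$
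Its labels $\gamma,\gamma'$ satisfy
$$\gamma^\vee(o)=X,\quad\gamma'^\vee(o)=f_aX',\quad\kappa(\gamma)=-\frac{(\alpha_a^\vee,\bar y\zeta)}X,\quad\kappa(\gamma')=-\frac{(\alpha_a^\vee,\bar y\zeta)}{X'}.$$

Its times $\tau,\tau'$ must make $m=\tau X$ and $m'=\tau'f_aX'$ integers. Set $\tau_*=(f_am-m')/h_a$ and $c=m-\tau_*X$. Using (1), we see that the solutions are exactly
$$\tau=\tau_*+\frac cX,\qquad\tau'=\tau_*+\frac c{X'},\qquad\tau_*\in h_a^{-1}\mathbb Z,\quad c\in\mathbb Z+\tau_*(\alpha_a^\vee,yo).\tag{9}$$
The two steps are correctly ordered exactly when
$$c>0,\qquad\text{or}\qquad c=0\ \text{ and }\ (\alpha_a,\bar y\zeta)<0.\tag{10}$$

The excursion contributes
$$\tfrac12|yo+X\alpha_a|^2(\tau'-\tau)=d_ac\,(1+O(N^{-1}))\tag{11}$$
to $\frac12\int|p|^2$. Hence $c$ is bounded, and the contribution to $\int p$ is $O(N^{-1})$. The condition $\tau,\tau'\in[0,k)$ now means that $\tau_*=\tau_{aj}$ for some $1\le j\le h_ak$.

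We next express (9) and (10) in terms of $\Gamma$. Modulo $M$, the point $yo$ equals a point $p_i$ of the skeleton with $\tau_i\le\tau_*\le\tau_{i+1}$. Summation by parts and (5) give
$$\tau_*p_i\equiv\int_0^{\tau_*}p_\Gamma\pmod{\bar Q}.$$
In the same way, $(\alpha_a^\vee,\int_0^kp_\Gamma)\in\mathbb Z$. By (1), the congruence in (9) therefore says $c+b_{aj}\in\mathbb Z$.

If $c=0$, the excursion lies at position $(\tau_*,0)$ among the skeleton steps, so $\bar y=\overline{x[\tau_{aj}]}$. Thus (9) and (10) together say precisely that
$$c+b_{aj}\in e_{aj}(\Gamma)+\mathbb Z_{\ge0}.\tag{12}$$

### Step 5. Counting, and proof of (a)

Each chain has given us a *datum*: a skeleton together with a finite multiset of triples $(a,j,c)$ satisfying (12).

Conversely, any fixed datum comes from exactly one $B$-chain when $N$ is large. To see this, we check that its steps have exactly one admissible order.

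- Different times $\tau_{aj}$ determine the order directly.
- At a common time $\tau_*$, the skeleton steps with $\kappa<0$ come first. Next come the excursions with $c=0$, then the skeleton steps with $\kappa>0$, and finally the excursions with $c>0$.
- Distinct triples with $c=0$ are ordered by $\theta(\sigma_a)$, by (8) and (G2).
- Distinct triples with $c>0$ are ordered by $c/(\alpha_a^\vee,\varpi)$, by (9) and (G1).
- Copies of one triple are consecutive. Their steps are correctly ordered, because the successive denominators $X,\ X-h_a/f_a,\ X-2h_a/f_a,\dots$ decrease.

Let $n_{aj}$ count the triples beginning with $(a,j)$. Put
$$p_{\Gamma,n}=p_\Gamma+\sum_{a,j}n_{aj}\beta_a\mathbf 1_{(\tau_{aj},k)}.$$
By (11), the exponents in the weight of the chain converge to those of $\operatorname{wt}(p_{\Gamma,n})\,q^{\sum d_ac}$. Weights lie in a discrete set, so equality holds for large $N$.

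For a fixed monomial, Steps 1 and 4 show that only finitely many data occur, uniformly in $N$. Also, only finitely many data have that monomial as their limiting weight. We may therefore pass to the limit in (3). Summing over the multisets allowed by (12) gives
$$\operatorname{ch}W_x(\Lambda)=\sum_{\Gamma,n}\operatorname{wt}(p_{\Gamma,n})\prod_{a,j}\frac{q^{d_an_{aj}(e_{aj}-b_{aj})}}{(q^{d_a};q^{d_a})_{n_{aj}}}.\tag{13}$$

Now expand $\frac12\int|p_{\Gamma,n}|^2$. Its cross term is $\sum d_an_{aj}b_{aj}$, and its quadratic term is the quadratic form in $F_e(n)$. This proves (a).

### Proof of (b)

Proper standard parabolic subgroups of $\mathcal W$ are finite. So every sufficiently long reduced word contains any prescribed word as a subword. The Demazure modules of the elements $t_{-\nu}u$ therefore exhaust $L(\Lambda)$. By the inclusion in (3),
$$\operatorname{ch}L(\Lambda)=\lim_{N\to\infty}t_{-\nu}\operatorname{ch}W_u(\Lambda).$$

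Apply $t_{-\nu}$ to (13), using $t_\beta\operatorname{wt}(p)=\operatorname{wt}(p+\beta)$. Put $\beta=\sum_an_{a,h_ak}\beta_a-\nu$.

The form $\int|p|^2$ is positive definite on step functions, and $e_{aj}\ge b_{aj}$. So a bound on the $q$-degree bounds $\beta$ and all $n_{aj}$ with $j<h_ak$, uniformly in $N$. We may thus take the limit termwise, with every $n_{a,h_ak}\to\infty$.

For $j=h_ak$, the number $b_{aj}$ is an integer. The corresponding factor in (13) tends to $1/(q^{d_a};q^{d_a})_\infty$ if $(\alpha_a,\overline{x[0]}\zeta)<0$, and to $0$ otherwise. So exactly the skeleta with $\overline{x[0]}=u$ survive.

Such a skeleton consists of an initial part, made of the steps before $(0,0)$, followed by an arbitrary element of $S^\circ$. The initial part only translates the path by an element of $M$. This translation is absorbed in the sum over $\beta$, and by (1) it does not change $e_{aj}-b_{aj}$.

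Thus $\operatorname{ch}L(\Lambda)$ is the expression in (b) multiplied by the number of possible initial parts. That expression has integer coefficients, and the highest weight has multiplicity one. So the number is $1$.

### Proof of (c)

Under the hypothesis, every $w\in\mathcal W$ satisfies
$$\operatorname{ht}(w)\ge\sum_{\sigma\in\Sigma^+}\bigl((\sigma,wo)-1\bigr),$$
with equality for $w=u$. By (4), a first step of a skeleton would move $uo$ by a positive integer multiple of some $\sigma^\vee$, with $\sigma\in\Sigma^+$. It would then raise $\operatorname{ht}$ by at least $2$, a contradiction. ∎

## 5. Proof of Theorem 2

Let $P_\lambda(x)=P_\lambda(x;q)$ be the Hall–Littlewood polynomials [M, Ch. III], and let $b_\lambda=\prod_j(q;q)_{m_j(\lambda)}$. Put
$$A(\lambda,\mu)=q^{\frac12\sum_i(\lambda_i'-\mu_i')^2}/b_\lambda.$$
Let $\lambda^a$ be the partition with $n_{aj}$ parts equal to $j$. The vacuum case of Theorem 1 becomes
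$$T_{l,k}=\sum_{\lambda^1,\dots,\lambda^l}\ \prod_{a=1}^lA(\lambda^a,\lambda^{a-1}),\tag{14}$$
where $\lambda^0=\varnothing$ and all parts are at most $k$.

### A symmetrization

For a finite alphabet $x$, define
$$\Phi^{a,b}(x)=\prod_i\frac{(1-ax_i)(1-bx_i)}{1-x_i^2}\prod_{i<j}\frac{1-qx_ix_j}{1-x_ix_j},$$
$$\langle f\rangle_d^{a,b}(x)=\sum_{\varepsilon_i=\pm1}\Phi^{a,b}(x^\varepsilon)\,f(x^\varepsilon)\prod_{\varepsilon_i=-1}x_i^d.$$

Suppose $f$ is a symmetric function of degree less than $d$ in each variable. The simple poles at $x_i=x_j$ cancel by symmetry, so $\langle f\rangle_d^{a,b}$ is a power series in $x$. It is unchanged by adjoining a variable equal to zero.

In all our applications the coefficients lie in $\mathbb Q[[q^{1/2}]]$. We may therefore evaluate $q$-adically at the infinite alphabet $G=(q^{1/2},q^{3/2},\dots)$, or at the union $G^m$ of $m$ copies of $G$.

If one variable equals $a$, the terms that invert it vanish. Hence
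$$\langle f\rangle_d^{a,b}(x,a)=(1-ab)\,\langle f(\cdot,a)\rangle_d^{qa,b}(x).$$
Iteration gives
$$\langle f\rangle_d^{q^{1/2},b}(x,G)=(bq^{1/2};q)_\infty\,\langle f(\cdot,G)\rangle_d^{0,b}(x).\tag{15}$$

We use two published identities. The first is Macdonald's [M, III.5, Ex. 5]:
$$\sum_{\lambda_1\le k}P_\lambda=\langle1\rangle_k^{0,-1}.\tag{16}$$
The second is Warnaar's [W2, Thm. 1.1], with both alphabets rescaled by $q^{1/2}$:
$$\sum_{\lambda,\mu}b_\lambda A(\lambda,\mu)P_\lambda(y)P_\mu(x)=\prod_i\frac1{(1-q^{1/2}x_i)(1-q^{1/2}y_i)}\prod_{i,j}\frac{1-qx_iy_j}{1-x_iy_j}.$$
Extracting the coefficient of $P_\lambda(y)$ by the Cauchy identity gives
$$P_\lambda(x,G)=\prod_i(1-q^{1/2}x_i)\sum_\mu A(\lambda,\mu)P_\mu(x).\tag{17}$$

**Lemma 4.** $T_{l,k}=\langle1\rangle_k^{0,-1}(G^l)\;\langle1\rangle_k^{0,0}(G^{l-1})$.

*Proof.* We first show that
$$\langle P_\pi\rangle_{2k}^{0,0}=0\qquad\text{if }\pi_1=k+1.\tag{18}$$
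By the defining formula for $P_\pi$, the left side divided by $\prod x_i^k$ is a multiple of the symmetrization, over signed permutations, of
$$\prod_i\frac{x_i^{\pi_i-k}}{1-x_i^2}\prod_{i<j}\frac{(1-qx_ix_j)(1-qx_j/x_i)}{(1-x_ix_j)(1-x_j/x_i)}.$$
This expression changes sign under $x_1\mapsto x_1^{-1}$, which proves (18).

Now let $\lambda_1\le k$, and consider the part of the right side of (17) coming from $\mu_1>k$. Subtracting the remaining terms from $P_\lambda(x,G)$ shows that this part is a polynomial of degree at most $k+1$ in each variable. By the Pieri rule, it involves only $P_\pi$ with $\pi_1>k$. So it involves only $\pi_1=k+1$, and (18) applies.

Put $R_\lambda=\langle P_\lambda\rangle_{2k}^{q^{1/2},0}$. Equations (15), (17) and (18) give
$$R_\lambda(x,G)=\sum_{\mu_1\le k}A(\lambda,\mu)R_\mu(x).$$
At the empty alphabet, $R_\mu=\delta_{\mu,\varnothing}$. So (14) says that $T_{l,k}=\sum_{\lambda_1\le k}R_\lambda(G^l)$.

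The function $H=\langle1\rangle_k^{0,-1}$ satisfies $H(x^\varepsilon)\prod_{\varepsilon_i=-1}x_i^k=H(x)$. By (16),
$$\sum_{\lambda_1\le k}R_\lambda=\langle H\rangle_{2k}^{q^{1/2},0}=H\cdot\langle1\rangle_k^{q^{1/2},0}.$$
Evaluate at $G^l$, and apply (15) to the last factor. ∎

The next evaluation uses the geometric-progression method of [BW, RW], where closely related identities appear.

**Lemma 5.** For $s\in\{0,1\}$ and $m\ge0$,
$$\langle1\rangle_k^{0,-s}(G^m)=\frac{(-q^{1/2};q)_\infty^{sm}}{(q;q)_\infty^{m(m+1)/2}}\;\Theta_{m,\,k+m+2-s}.$$

*Proof.* Put $n=\lceil m/2\rceil$, $\rho=\rho_m$, $K=k+m+2-s$ and $b=-s$. Let $a=0$ for even $m$, and $a=q^{1/2}$ for odd $m$.

Evaluate $\langle1\rangle_k^{a,b}$ at the alphabet
$$\{y_i^{\pm1}q^{j-1/2}:1\le i\le n,\ 1\le j\le J\},$$
with $y$ generic. The factors $1-qx_ix_j$ impose two conditions on a nonzero term. The inverted letters must form an initial segment of each progression. For each $i$, at most one of the two progressions can contain inverted letters.

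The nonzero terms are thus indexed by $r\in\mathbb Z^n\cap[-J,J]^n$, and carry the monomial $y^{kr}q^{k|r|^2/2}$. Every fraction in $\Phi^{a,b}$ has nonnegative $q$-order, so we may let $J\to\infty$ termwise. The products telescope, and the limit is
$$\sum_{r\in\mathbb Z^n}y^{kr}q^{k|r|^2/2}\,\Psi(yq^r),\qquad
\Psi(y)=\frac{\prod_i(aq^{1/2}y_i^{\pm1},\,bq^{1/2}y_i^{\pm1};q)_\infty}{(q;q)_\infty^n\prod_i(qy_i^{\pm2};q)_\infty\prod_{i<j}(qy_i^{\pm1}y_j^{\pm1};q)_\infty}.\tag{19}$$
Here the products run over all choices of signs.

Let $\Delta(y)=\det\bigl(y_i^{\rho_j}-(-1)^my_i^{-\rho_j}\bigr)$. Up to sign, this is $\prod_{i<j}(y_i+y_i^{-1}-y_j-y_j^{-1})$ times $\prod_i(y_i-y_i^{-1})$ for even $m$, or times $\prod_i(y_i^{1/2}+y_i^{-1/2})$ for odd $m$.

The function $\vartheta(t)=(t^{1/2}-t^{-1/2})(qt^{\pm1};q)_\infty$ satisfies $\vartheta(qt)=-q^{-1/2}t^{-1}\vartheta(t)$. The function $(-q^{1/2}t^{\pm1};q)_\infty$ satisfies the same equation without the minus sign. Applying these rules factor by factor gives
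$$\frac\Psi\Delta(yq^r)=(-1)^{m\sum r_i}\bigl(y^rq^{|r|^2/2}\bigr)^{m+2-s}\,\frac\Psi\Delta(y).$$

Therefore the sum in (19) equals
$$\frac{\Psi(y)}{\Delta(y)}\det\Bigl(\sum_{r\in\mathbb Z}(-1)^{mr}q^{Kr^2/2+\rho_jr}\bigl(y_i^{\rho_j+Kr}-(-1)^my_i^{-\rho_j-Kr}\bigr)\Bigr).$$
Expand by columns and let $y\to(1,\dots,1)$, as in Weyl's dimension formula. This gives
$$\langle1\rangle_k^{a,b}(G^{2n})=\frac{(aq^{1/2},bq^{1/2};q)_\infty^{2n}}{(q;q)_\infty^{2n^2+n}}\;\Theta_{m,K}.$$
For even $m$ this is the assertion. For odd $m$, remove one copy of $G$ using (15). ∎

Lemmas 4 and 5 prove the identity in Theorem 2.

For modularity, note that $\Pi_m$ is harmonic. It is the alternating polynomial of least degree for the Weyl group of type $C_n$ or $D_n$, so its Laplacian vanishes. Hence $q^{|\rho_m|^2/2K}\Theta_{m,K}$ is a linear combination of theta series of lattice cosets with a harmonic coefficient. By [Sh, §2], it is a modular form on a congruence subgroup, of weight
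$$n/2+\deg\Pi_m=m(m+1)/4.$$

The weights for $m=l$ and $m=l-1$ add to $l^2/2$, the weight of $\eta^{l^2}$. The Weber function $q^{-1/48}(-q^{1/2};q)_\infty$ has weight zero. Finally,
$$|\rho_l|^2+|\rho_{l-1}|^2=\frac{l(l+1)(2l+1)}{24}.$$
So the normalizing exponent of $q$ is
$$\frac{l(l+1)(2l+1)}{48(k+l+1)}-\frac l{48}-\frac{l^2}{24}=-\frac c{24}.\qquad∎$$
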